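# Descent of open polydiscs along arbitrary extensions of non-Archimedean fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducros proved that an analytic space which becomes an open polydisc over a finite tamely ramified extension is itself an open polydisc. We determine exactly which extensions of complete non-Archimedean fields have this property, with no assumption of finiteness, algebraicity or separability. They include some wildly ramified and some inseparable finite extensions. We also determine when every form has a rational point. Over a perfectoid field, every form of an open polydisc is an increasing union of open polydiscs.

## 1. Introduction

Let $k$ be a complete non-Archimedean field, possibly trivially valued, with residue field $\tilde k$ of characteristic $p\ge 0$. An *extension* of $k$ is any complete valued field extension. Analytic spaces are those of Berkovich [Be]. We write $D_k(r)=\{|T_i|<r_i\}$ for the open polydisc of polyradius $r=(r_1,\dots,r_n)$, $n\geq 1$.

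An *$L/k$-form* is a $k$-analytic space $X$ such that $X_L\simeq D_L(r)$ for some $r$. It is *trivial* if $X$ is isomorphic to an open polydisc over $k$.

### Known results

Ducros [Du, Théorème 3.5] proved that every $L/k$-form is trivial when $L/k$ is finite and tamely ramified, and he gave counterexamples for certain wild extensions. Tame forms of closed discs were then treated by Schmidt [Sc], of closed bidiscs and some closed polydiscs by Chapuis [Ch], and of annuli by Fantini and Turchetti [FT]. Recently Ducros and Loeser [DL, Theorem 6.2] proved a version of Ducros's theorem for Nash polydiscs over henselian fields of any rank, again for finite tame extensions. In dimension one, Temkin [Te, §3] showed that discs over deeply ramified fields are approximated by split discs.

To my knowledge, the finite tame theorems of [Du] and [DL] are the best previous descent results for open polydiscs of arbitrary dimension.

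### New results

A *pair* $(\sigma,\tau)$ consists of two isometric $k$-embeddings of $L$ into the same extension $\Omega$ of $k$. For $t\in L$ put
$$\rho(t)=\sup_{(\sigma,\tau)}|\sigma t-\tau t|.$$
For $a\in k$ we have $\rho(t)=\rho(t-a)\le|t-a|$, so $\rho(t)\le \operatorname{dist}(t,k)$.

Let $L^{\circ\circ}=\{t\in L:|t|<1\}$ and $Q(L/k)=L^\times/k^\times(1+L^{\circ\circ})$. There is an exact sequence
$$1\to \tilde L^\times/\tilde k^\times\to Q(L/k)\to |L^\times|/|k^\times|\to 1.\tag{1}$$

**Theorem A.** *For any extension $L/k$, the following are equivalent.*

1. *Every $L/k$-form is trivial.*
2. *For some $n\ge1$, every $L/k$-form of dimension $n$ is trivial.*
3. *For every $t\in L$ there is $a\in k$ with $|t-a|=\rho(t)$.*
4. *Every element of $L$ has a nearest element in $k$ and, if $p>0$, the group $Q(L/k)$ has no element of order $p$.*

*If these hold and $X_L\simeq D_L(r)$, then $X\simeq D_k(s)$ with $s_i\in r_i|L^\times|$ for all $i$.*

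**Theorem B.** *For any extension $L/k$, the following are equivalent.*

1. *Every $L/k$-form is the union of an increasing sequence of open subsets isomorphic to open polydiscs over $k$.*
2. *Every $L/k$-form has a $k$-rational point.*
3. *$\operatorname{dist}(t,k)=\rho(t)$ for every $t\in L$.*

**Corollary 1.**

- (a) *All $L/k$-forms are trivial if $L$ is the completion of a tame algebraic extension, finite or not.*
- (b) *If $k$ is spherically complete (for instance, discretely valued) and $p>0$, all $L/k$-forms are trivial if and only if $Q(L/k)$ has no element of order $p$.*
- (c) *If $L/k$ is finite Galois, all $L/k$-forms are trivial if and only if $L/k$ is tame.*
- (d) *For every prime $p$ there are extensions of degree $2p$ and ramification index $p$, with residue characteristic $p$, for which all forms are trivial. Both separable and inseparable examples exist.*

**Corollary 2.** *All forms over $k$, for all extensions $L$, are trivial if and only if $k$ is spherically complete and, when $p>0$, $\tilde k$ is perfect and $|k^\times|$ is $p$-divisible.*

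**Corollary 3.** *If $p=0$ or $k$ is perfectoid, the conditions of Theorem B hold for every $L$. Conversely, if $k$ is nontrivially valued, $p>0$, and every form over $k$ has a rational point, then $k$ is perfectoid.*

In §9 we also weaken the tameness hypothesis of the Ducros–Loeser theorem to condition A(4).

For algebraic elements, the comparison of $\rho(t)$ with $\operatorname{dist}(t,k)$ goes back to Ax [Ax] and Tate [Ta]. Khanduja [Kh] proved that condition A(3) for the whole algebraic closure characterises tame fields, and that it does not characterise finite tame extensions. What is new here is that this condition on single scalars governs the descent of polydiscs of every dimension.

The proof in [Du] uses the fact that graded reduction commutes with tame base change, which is unavailable here. We work instead with norms that are invariant under pairs of embeddings. Gaussian elimination then reduces each descent step to the approximation of individual scalars.

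## 2. The conditions on fields

We use *amalgamation*: two extensions of a complete field embed isometrically, over that field, into a common extension. This holds because their completed tensor product has nonempty spectrum.

**Lemma 2.1.** *Let $\Omega_0$ be an algebraically closed extension of $L$, let $t\in L$, and let $\eta>\rho(t)$. There is $\alpha\in\Omega_0$, algebraic over $k$, all of whose conjugates $\alpha'$ satisfy $|t-\alpha'|<\eta$.*

*Proof.* Let $k^a$ be the algebraic closure of $k$ in $\Omega_0$, and put $R=\operatorname{dist}(t,k^a)$. We first show $R\le\rho(t)$, and may assume $R>0$.

Let $\Omega$ be the completion of $\Omega_0(z)$ for the Gauss norm with $|z|=R$. For every $\alpha\in k^a$,
$$|t+z-\alpha|=\max(|t-\alpha|,R)=|t-\alpha|.$$
So $t\mapsto t+z$ defines an isometric $k$-embedding of $k(t)$ into $\Omega$. By amalgamation it extends to $L$ after enlarging $\Omega$. Hence $R=|z|\le\rho(t)$.

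Choose $\alpha\in k^a$ with $|t-\alpha|<\eta$. For a conjugate $\alpha'$, the isometry $k(\alpha)\to k(\alpha')$ extends to an isometric embedding $\iota$ of $\Omega_0$ into an extension of $\Omega_0$. Then $|\iota t-\alpha'|<\eta$ and $|\iota t-t|\le\rho(t)<\eta$. ∎

Call an element of $Q(L/k)$ *$p$-primary* if it is killed by a power of $p$ when $p>0$, and if it is trivial when $p=0$.

**Lemma 2.2.** *For $t\in L^\times$, we have $\rho(t)<|t|$ if and only if the class of $t$ in $Q(L/k)$ is $p$-primary.*

*Proof.* Suppose $\rho(t)<|t|$. We use a binomial argument of the kind introduced in [Ax]. Lemma 2.1 with $\eta=|t|$ gives a monic polynomial over $k$, of some degree $\nu\geq1$, whose roots all lie in $t(1+\Omega_0^{\circ\circ})$. Let $q$ be the largest power of $p$ dividing $\nu$, with $q=1$ if $p=0$. Then $|\binom{\nu}{q}|=1$. The $q$-th elementary symmetric function of the roots lies in $k$ and equals $\binom{\nu}{q}t^q(1+\varepsilon)$ with $|\varepsilon|<1$. So $t^q$ is trivial in $Q(L/k)$.

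Conversely, let $t^q=a(1+\varepsilon)$ with $a\in k^\times$, $|\varepsilon|<1$, and $q$ a power of $p$ ($q=1$ if $p=0$). For any pair, $\zeta=\sigma t/\tau t$ satisfies $|\zeta^q-1|\le|\varepsilon|$. Hence $|\zeta-1|^q\le\max(|\varepsilon|,|p|)<1$. This bound is independent of the pair, so $\rho(t)<|t|$. ∎

**Proof of A(3) ⇔ A(4).** Assume (3). The element $a$ in (3) is nearest to $t$. If $t$ has $p$-primary class, then $|t-a|=\rho(t)<|t|$, so its class is trivial.

Assume (4). Let $t\notin k$, and let $a\in k$ be nearest to $t$. The class of $t-a$ is nontrivial, since otherwise $a$ could be improved. It is therefore not $p$-primary, and Lemma 2.2 gives $\rho(t)=\rho(t-a)=|t-a|$. ∎

For $c\ge1$ consider the condition

$(H_c)$: for every $t\in L$ there is $a\in k$ with $|t-a|\le c\,\rho(t)$.

Condition A(3) is $(H_1)$. Since $k$ is closed in $L$, condition B(3) says that $(H_c)$ holds for all $c>1$.

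## 3. Descent of norms

All norms are ultrametric. A family $(v_i)$ is *orthogonal* for a norm $N$ if $N(\sum x_iv_i)=\max|x_i|N(v_i)$ for all scalars $x_i$. A norm on a finite-dimensional space is *split* if it has an orthogonal basis.

**Lemma 3.1 (Gaussian elimination).** *Let $W$ be a finite-dimensional space of families $z=(z(j))_{j\in J}$ of elements of a valued field. Let $\gamma_j>0$ be weights such that $N(z)=\max_j|z(j)|\gamma_j$ exists for every $z\in W$. Then there are a basis $w_1,\dots,w_m$ of $W$ and indices $j_1,\dots,j_m$ with*
$$w_i(j_l)=\delta_{il},\qquad N(w_i)=\gamma_{j_i}.$$
*This basis is orthogonal, and remains so after any extension of the valued field.*

*Proof.* Take $w\ne0$ in $W$ and an index $j_1$ at which $N(w)$ is attained. Scale so that $w(j_1)=1$. Apply induction to $\{z\in W:z(j_1)=0\}$ to get $w_2,\dots,w_m$, and put $w_1=w-\sum_{i\ge2}w(j_i)w_i$. The last assertion holds because the $j_i$-th entry of $\sum x_lw_l$ is $x_i$. ∎

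Let $V$ be a finite-dimensional $k$-vector space and $N$ a split norm on $V_L$, with orthogonal basis $(v_i)$. An isometric $k$-embedding $\sigma:L\to\Omega$ induces $\sigma:V_L\to V_\Omega$. Define
$$N^\sigma\Big(\sum x_i\,\sigma v_i\Big)=\max|x_i|N(v_i).$$
This is the largest norm on $V_\Omega$ whose value at $\sigma v$ is at most $N(v)$ for all $v\in V_L$. So it does not depend on the basis, and $N\mapsto N^\sigma$ preserves inequalities between split norms. By Lemma 3.1, the restriction of $N$ to a subspace is split, and restriction commutes with $N\mapsto N^\sigma$.

Call $N$ *invariant* if $N^\sigma=N^\tau$ for every pair.

**Proposition 3.2.** *Assume B(3) and let $c>1$, or assume A(3) and let $c=1$. If $N$ is an invariant split norm on $V_L$, then $V$ has a $k$-basis $e_1,\dots,e_m$ such that the norm $N_0(\sum x_je_j)=\max|x_j|N(e_j)$ on $V_L$ satisfies*
$$N\le N_0\le cN.$$

For finite tame Galois extensions this is the $\mathrm{GL}_m$ case of Rousseau's tame descent for buildings; see [Pr].

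*Proof.* The inequality $N\le N_0$ holds for any basis. For the other one we use induction on $m$, the case $m=0$ being trivial. Put $b=c^{1/3}$.

Choose a $k$-linear form $\varphi$ on $V$ and $e\in V$ with $\varphi(e)=1$. Let $H=\ker\varphi$, and choose a basis $e_1,\dots,e_{m-1}$ of $H$ that satisfies the proposition with constant $b$.

The affine space $e+H_L$ contains a vector $v$ of minimal norm. Indeed, take an orthogonal basis $(v_i)$ of $V_L$ and put $v=v_i/\varphi(v_i)$, where $i$ maximises $|\varphi(v_i)|/N(v_i)$. Write $v=e+\sum_{j<m}t_je_j$.

By invariance, $N^\sigma(\sigma v-\tau v)\le N(v)$ for every pair. This difference lies in $H_\Omega$, so
$$\rho(t_j)N(e_j)\le bN(v).$$
By $(H_b)$, choose $a_j\in k$ with $|t_j-a_j|\le b\rho(t_j)$. Then $e_m=e+\sum a_je_j$ lies in $V$, and $N(e_m)\le b^2N(v)$.

Let $z=xe_m+h$ with $x\in L$ and $h\in H_L$. Minimality of $v$ gives $|x|N(v)\le N(z)$, so $|x|N(e_m)\le b^2N(z)$. Hence $N(h)\le b^2N(z)$, and $N_0(h)\le b^3N(z)$. Thus $N_0(z)\le cN(z)$. ∎

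## 4. Analytic preliminaries

Let $X$ be a $k$-analytic space. The projection $\pi:X_L\to X$ is surjective with compact fibres. An embedding $\sigma:L\to\Omega$ gives a projection $\pi_\sigma:X_\Omega\to X_L$, and $\pi\circ\pi_\sigma$ does not depend on $\sigma$. For $f\in\mathcal O(X_L)$ put $f^\sigma=\pi_\sigma^*f$. Call $U\subset X_L$ *invariant* if $\pi_\sigma^{-1}U=\pi_\tau^{-1}U$ for every pair.

We use three facts.

**(F1)** *An invariant open subset $U$ of $X_L$ equals $Y_L$ for an open subset $Y$ of $X$.*

Indeed, suppose $y,y'\in X_L$ lie over $x$. Amalgamating $\mathcal H(y)$ and $\mathcal H(y')$ over $\mathcal H(x)$ gives a pair and a point $z\in X_\Omega$ with $\pi_\sigma z=y$ and $\pi_\tau z=y'$. So $U$ is a union of fibres. Its image is open because, for each affinoid domain $W\subset X$, the map $W_L\to W$ is a continuous surjection of compact Hausdorff spaces.

**(F2)** *A morphism of $k$-analytic spaces that becomes an isomorphism over $L$ is an isomorphism. If $X_L$ is Hausdorff, so is $X$.*

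This is part of [CT, Theorem 1.2].

**(F3)** *Let $h_1,\dots,h_n$ be functions on the closed polydisc of polyradius $R$ with $\|h_i-T_i\|<R_i$ for the supremum norm. Then $h$ is an automorphism of this closed polydisc, and of the open polydisc of polyradius $R$.*

Indeed, $f\mapsto f\circ h$ differs from the identity by an operator of norm less than $1$, so it is invertible. Moreover $|h_i(y)|<R_i$ if and only if $|T_i(y)|<R_i$.

We also use *Cauchy's inequalities*: if $\sum a_IT^I$ is bounded by $C$ on $D(r)$, then $|a_I|r^I\le C$ for all $I$.

**Lemma 4.1.** *Let $X$ be an $L/k$-form.*

- (a) *The map $\mathcal O(X)\otimes_kL\to\mathcal O(X_L)$ is injective. Its image is dense for uniform convergence on compact sets.*
- (b) *Suppose $x\in X(k)$ has a neighbourhood that is an open polydisc, with coordinates $y$ centred at $x$. If $f\in\mathcal O(X_L)$ has its Taylor series in $k[[y]]$, then $f\in\mathcal O(X)$.*

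*Proof.* For a closed $k$-subspace $E\subset L$ and a $k$-affinoid algebra $A$, the map $A\hat\otimes_kE\to A\hat\otimes_kL$ is an isometric embedding [Po, Lemme 3.1]. Taking $E$ finite-dimensional gives the injectivity in (a).

The space $X$ is Hausdorff and is a countable union of compact sets. So there are countably many affinoid domains $W_j=\mathcal M(A_j)$ such that each point has a finite union of them as a neighbourhood.

Let $f\in\mathcal O(X_L)$. There is a closed subspace $E\subset L$ of countable type, containing $1$, such that $f|_{(W_j)_L}\in A_j\hat\otimes_kE$ for all $j$. The space $E$ has a finite or countable Schauder basis $(\lambda_\nu)$ with
$$\Big|\sum x_\nu\lambda_\nu\Big|\ge\tfrac12\max|x_\nu||\lambda_\nu|\qquad(x_\nu\in k).$$
This is the approximate Gram–Schmidt process of [BGR, §2.7.2], which works equally for the trivial valuation.

Every element of $A\hat\otimes_kE$ is then uniquely a convergent sum $\sum\lambda_\nu a_\nu$ with $a_\nu\in A$. By uniqueness, the expansions of $f$ over $W_i$ and $W_j$ agree on each affinoid domain of $W_i\cap W_j$. Their coefficients therefore glue, and
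$$f=\sum\lambda_\nu f_\nu,\qquad f_\nu\in\mathcal O(X),$$
uniformly on compact sets. This proves (a).

For (b), write $1=\sum\lambda_\nu\kappa_\nu$ with $\kappa_\nu\in k$. Let $a_I\in k$ and $a_{\nu I}\in k$ be the Taylor coefficients of $f$ and $f_\nu$. Then
$$\sum_\nu\lambda_\nu a_{\nu I}=a_I=\sum_\nu\lambda_\nu\kappa_\nu a_I.$$
So $f_\nu$ and $\kappa_\nu f$ have the same Taylor series, and hence are equal on the polydisc $X_L$. Choosing $\nu$ with $\kappa_\nu\ne0$ gives $f=f_\nu/\kappa_\nu$. ∎

## 5. Exhaustion by polydiscs: B(3) ⇒ B(1)

Assume B(3). Let $T=(T_1,\dots,T_n)$ identify $X_L$ with $D_L(r)$. For $0<u<1$ put
$$E_u=\{|T_i|\le ur_i\text{ for all }i\},\qquad D_u=\{|T_i|<ur_i\text{ for all }i\}.$$

### Step 1. Changes of embedding are nearly linear

Let $o$ be the origin of $X_L$. The fibre $\pi^{-1}(\pi(o))$ is compact, so it lies in $E_\delta$ for some $0<\delta<1$.

For any pair, both $T^\sigma$ and $T^\tau$ identify $X_\Omega$ with $D_\Omega(r)$. Write $T_i^\tau=\sum_Ia_{iI}(T^\sigma)^I$. Then
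$$|a_{iI}|r^I\le r_i,\qquad |a_{i0}|\le\delta r_i.\tag{2}$$
The first bound is Cauchy's inequality. For the second, $a_{i0}$ is the value of $T_i^\tau$ at the point $z$ where $T^\sigma=0$, and $\pi_\tau z$ lies in the same fibre of $\pi$ as $\pi_\sigma z=o$.

Fix $u\in(\delta,1)$. By (2) and symmetry, $E_u$ and $D_u$ are invariant. By (F1), $D_u=(X_u)_L$ for an open subset $X_u\subset X$.

Write $\|\cdot\|$ for the supremum norm on $E_u$ and on its inverse image in $X_\Omega$. For every $\sigma$, the latter is the Gauss norm of polyradius $ur$ in the coordinates $T^\sigma$. Put $\theta=\max(u,\delta/u)<1$. By (2),
$$\Big\|T_i^\tau-\sum_{|I|=1}a_{iI}(T^\sigma)^I\Big\|\le\theta\,ur_i.\tag{3}$$
Fix any $c>1$ with $c^4\theta<1$.

### Step 2. Approximate coordinates over $k$

By Lemma 4.1(a), there are a finite-dimensional $k$-subspace $V\subset\mathcal O(X)$ and $v_1,\dots,v_n\in V_L$ with $\|v_i-T_i\|\le\theta ur_i$. The $v_i$ are then orthogonal, of norms $ur_i$. Let $W$ be their $L$-span, and let $W^\sigma\subset V_\Omega$ be the $\Omega$-span of the $v_i^\sigma$.

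For every $w\in W$ and every pair,
$$\text{there is }w'\in W^\sigma\text{ with }\|w^\tau-w'\|\le\theta\|w\|.\tag{4}$$
To see this, write $w^\tau$ in terms of the $v_i^\tau$. Replace each $v_i^\tau$ by $T_i^\tau$, then by its linear part as in (3), and finally replace each $T_j^\sigma$ by $v_j^\sigma$. Each replacement changes the function by at most $\theta\|w\|$.

Apply Lemma 3.1 to the power series coefficients of the elements of $V_L$. It shows that $N=\|\cdot\|$ is split on $V_L$, and that $N^\sigma=\|\cdot\|$ on $V_\Omega$ for every $\sigma$. So $N$ is invariant. Proposition 3.2 gives a basis $e_1,\dots,e_m$ of $V$ such that, with $\gamma_j=\|e_j\|$ and $N_0(\sum x_je_j)=\max|x_j|\gamma_j$,
$$\|\cdot\|\le N_0\le c\|\cdot\|$$
on $V_L$ and on every $V_\Omega$.

Apply Lemma 3.1 to $W$ and $N_0$. After renumbering the $e_j$, it gives an $N_0$-orthogonal basis of $W$ of the form
$$w_i=e_i+\sum_{j>n}t_{ij}e_j,\qquad N_0(w_i)=\gamma_i\qquad(1\le i\le n).$$

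For a pair, define $P:V_\Omega\to W^\sigma$ by $P(\sum x_je_j)=\sum_{i\le n}x_iw_i^\sigma$. This is a projection onto $W^\sigma$. It does not increase $N_0$, and it sends $w_i^\tau$ to $w_i^\sigma$. Take $w'$ as in (4) for $w=w_i$. Then
$$N_0(w_i^\tau-w_i^\sigma)=N_0\big((1-P)(w_i^\tau-w')\big)\le c\theta\gamma_i.$$
Hence $\rho(t_{ij})\gamma_j\le c\theta\gamma_i$.

By $(H_c)$, choose $b_{ij}\in k$ with $|t_{ij}-b_{ij}|\le c\rho(t_{ij})$. The functions $g_i=e_i+\sum_{j>n}b_{ij}e_j$ lie in $\mathcal O(X)$ and satisfy
$$\|g_i-w_i\|\le c^2\theta\gamma_i,\qquad\|g_i\|\le\gamma_i.\tag{5}$$

### Step 3. A large polydisc inside $X$

Write $v_i=\sum_j\mu_{ij}w_j$, with $M=(\mu_{ij})\in\mathrm{GL}_n(L)$. By orthogonality,
$$|\mu_{ij}|\gamma_j\le N_0(v_i)\le c\,ur_i.\tag{6}$$
Put $h_i=\sum_j\mu_{ij}g_j$. By (5) and (6),
$$\|h_i-T_i\|\le c^3\theta\,ur_i<ur_i/c.\tag{7}$$
By (F3), $h$ maps $D_u$ isomorphically onto $D_L(ur)$. So the morphism $g:X_u\to\mathbb A_k^{n,\mathrm{an}}$ becomes, over $L$, an isomorphism onto $M^{-1}D_L(ur)$.

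Let $\Delta=D_k(\gamma_1/c,\dots,\gamma_n/c)$. By (6), $\Delta_L\subset M^{-1}D_L(ur)$. By (F2), $g$ therefore maps the open subset $Y=g^{-1}(\Delta)\subset X_u$ isomorphically onto $\Delta$.

By (7), the $h_i$ are orthogonal of norms $ur_i$. Writing $g_j=\sum_i\mu'_{ji}h_i$, we get $|\mu'_{ji}|ur_i\le\|g_j\|\le\gamma_j$. On $D_{u/c}$, (7) gives $|h_i|<ur_i/c$, and hence $|g_j|<\gamma_j/c$. Thus
$$D_{u/c}\subset Y_L\subset D_u.$$

Finally, take $\delta<u_0<u_1<\cdots$ tending to $1$. For $\nu\geq1$, carry out the construction with $u=u_\nu$ and with $c$ so close to $1$ that $u_\nu/c\ge u_{\nu-1}$. The resulting polydiscs $Y_\nu$ increase and cover $X$. ∎

## 6. Global coordinates: A(3) ⇒ A(1)

Assume A(3), and let $T$ identify $X_L$ with $D_L(r)$. By §5, there is a point $x\in X(k)$ with a polydisc neighbourhood. Let $y=(y_1,\dots,y_n)$ be coordinates on that neighbourhood, defined over $k$ and centred at $x$. Translate $T$ so that $T(x)=0$.

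### Step 1. The linear terms

Let $V$ be the cotangent space of $X$ at $x$. Give $V_L$ the norm $N$ for which the $dT_i$ are orthogonal of norms $r_i$. By Cauchy's inequalities, $N^\sigma(dT_i^\tau)\le r_i$ for every pair. Hence $N^\sigma\le N^\tau$, and by symmetry $N$ is invariant.

Proposition 3.2 with $c=1$ gives a basis $\xi_1,\dots,\xi_n$ of $V$ that is orthogonal in $V_L$. Put $s_i=N(\xi_i)$, write $\xi_i=\sum_j\mu_{ij}\,dT_j$, and let $(\mu'_{ji})$ be the inverse matrix. Then
$$|\mu_{ij}|r_j\le s_i,\qquad|\mu'_{ji}|s_i\le r_j.$$
So the functions $S_i=\sum_j\mu_{ij}T_j$ identify $X_L$ with $D_L(s)$.

These bounds also give $|\det(\mu_{ij})|=\prod s_i/\prod r_j$. Some term in the expansion of the determinant has this absolute value, and each of its factors must then attain its bound. After renumbering the $\xi_i$, we obtain $s_i\in r_i|L^\times|$.

After a $k$-linear change of the local coordinates $y$, we may assume $S_i\equiv y_i \bmod (y)^2$. This change does not affect the ring $k[[y]]$.

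### Step 2. The higher terms

Fix $i$. We construct $\beta_I\in L$ for $|I|\ge2$, with $|\beta_I|s^I\le s_i$, such that for each $d\geq1$ the Taylor coefficients in $y$ of
$$F_d=S_i+\sum_{2\le|I|\le d}\beta_IS^I$$
lie in $k$ up to degree $d$. The function $F_1=S_i$ has this property.

Suppose $F=F_{d-1}$ has been constructed. For $|I|=d$, let $t_I\in L$ be the coefficient of $y^I$ in $F$. For any pair, the function $F^\sigma-F^\tau$ is bounded by $s_i$ on $X_\Omega$, and
$$F^\sigma-F^\tau\equiv\sum_{|I|=d}(\sigma t_I-\tau t_I)\,y^I\equiv\sum_{|I|=d}(\sigma t_I-\tau t_I)\,(S^\sigma)^I\pmod{(y)^{d+1}}.$$
Cauchy's inequalities in the coordinates $S^\sigma$ give $|\sigma t_I-\tau t_I|s^I\le s_i$. Hence $\rho(t_I)s^I\le s_i$.

By A(3), there is $a_I\in k$ with $|a_I-t_I|s^I\le s_i$. Taking $\beta_I=a_I-t_I$ completes the induction.

### Step 3. Conclusion

The series $f_i=S_i+\sum_{|I|\ge2}\beta_IS^I$ converges on $X_L$ and has its Taylor series in $k[[y]]$. By Lemma 4.1(b), $f_i\in\mathcal O(X)$.

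For $u<1$, the function $f_i-S_i$ has norm at most $u^2s_i<us_i$ on the closed polydisc of polyradius $us$. By (F3), $f=(f_1,\dots,f_n)$ is an automorphism of $D_L(us)$ for every $u<1$, and hence of $D_L(s)$. So $f$ defines a morphism $X\to D_k(s)$, which is an isomorphism by (F2). ∎

## 7. Necessity of the conditions

The implications A(1) ⇒ A(2) and B(1) ⇒ B(2) are immediate. Let $Z$ be the coordinate on the affine line.

**B(2) ⇒ B(3).** Suppose $\rho(t)<\operatorname{dist}(t,k)$. The open disc $\{|Z-t|<\operatorname{dist}(t,k)\}$ over $L$ is invariant. By (F1) it descends to an $L/k$-form, which has no $k$-point. ∎

**A(2) ⇒ A(3).** Suppose A(3) fails for $t$. Then there is $R>0$ with
$$R\ge\rho(t),\qquad |t-a|>R\quad\text{for all }a\in k.$$
Indeed, take $R=\rho(t)$ if this is positive, and any $R\in(0,\operatorname{dist}(t,k))$ otherwise.

The open subset $\{|Z-t|>R\}\cup\{\infty\}$ of $\mathbb P^{1,\mathrm{an}}_L$ is invariant, so it equals $Y_L$ for an open $Y\subset\mathbb P_k^{1,\mathrm{an}}$. The function $S=1/(Z-t)$ identifies $Y_L$ with $D_L(1/R)$. In the local coordinate $y=1/Z$,
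$$S=y+ty^2+\cdots.$$

For any $n\ge1$, the space $X=Y\times D_k(1)^{n-1}$ is an $L/k$-form of dimension $n$. Suppose it is a polydisc. Choose coordinates $f_1,\dots,f_n$ on it, centred at the $k$-point $(\infty,0)$.

Expand $S$ in the $f_i$, and let $g=\sum b_if_i$ be its linear part. Since $dS=dy$ at the centre, the $b_i$ lie in $k$. By Cauchy's inequalities, $|g|\le1/R$ on $X$.

On $Y_L\times\{0\}$ we thus have $g=S+\beta S^2+\cdots$ with $|\beta|R^{-2}\le R^{-1}$. The coefficient of $y^2$ in this restriction is $t+\beta$. It lies in $k$ and is within distance $R$ of $t$, a contradiction. ∎

Theorems A and B are now proved.

## 8. Proofs of the corollaries

**Corollary 1(a).** We check A(4). A finite tame extension is defectless, so it has an orthogonal $k$-basis containing $1$. This provides nearest elements. Its residue extension is separable and its ramification index is prime to $p$ if $p>0$. By (1), $Q(L/k)$ then has no element of order $p$.

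In general, let $t\in L\setminus k$. Choose $t'$ in a finite tame subextension with $|t-t'|<\operatorname{dist}(t,k)$. Then $|t-a|=|t'-a|$ for all $a\in k$, and $t,t'$ have the same class in $Q(L/k)$. So A(4) follows from the finite case.

**Corollary 1(b).** The sets $\{a\in k:|t-a|\le\eta\}$, for $\eta>\operatorname{dist}(t,k)$, are nested closed balls of $k$. By spherical completeness they have a common point, which is nearest to $t$. Now apply Theorem A.

**Corollary 1(c).** One direction is (a). For the other, assume A(3) and let $G=\mathrm{Gal}(L/k)$. Take $V=L$, and identify $V_L=L\otimes_kL$ with $\prod_{g\in G}L$ by $x\otimes t\mapsto(g(x)t)_g$.

The maximum norm is split. It is invariant because $\sigma g$, for $g\in G$, runs through all $k$-embeddings $L\to\Omega$. By Proposition 3.2 it has an orthogonal basis of the form $(e_j\otimes1)$.

Write the idempotent supported at $1\in G$ as $\sum e_j\otimes t_j$. Then $|e_j||t_j|\le1$ for all $j$. Suppose $g\ne1$ lies in the wild inertia group, so that $|gx-x|<|x|$ for all $x\in L^\times$. Then
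$$1=\Big|\sum_j(e_j-ge_j)t_j\Big|<1,$$
which is absurd. So the wild inertia group is trivial, and $L/k$ is tame [Du, §2].

**Corollary 1(d).** Let $F$ be $\mathbb Q_p$ or $\mathbb F_p((\varpi))$, with uniformiser $\varpi$. Let $M$ be the completion of $F(v)$ for the Gauss norm with $|v|=1$, and let $k$ be the fixed field of the involution $v\mapsto-1-v$. The involution is nontrivial on $\tilde M=\mathbb F_p(v)$. So $M/k$ is unramified of degree $2$, and $\tilde k$ is the fixed field in $\mathbb F_p(v)$.

Put $L=M(z)$ with $z^p=\varpi v$. Then $L/k$ has degree $2p$ and ramification index $p$. It is separable if $F=\mathbb Q_p$ and inseparable otherwise. By (b), it suffices to show that $Q(L/k)$ has no element of order $p$.

Every class in $Q(L/k)$ has a representative $bz^i$ with $b\in M$, $|b|=1$ and $0\le i<p$. If its $p$-th power is trivial, then $\tilde b^{\,p}v^i\in\tilde k$. This rational function therefore has the same order at $v=0$ and at $v=-1$. Comparing these orders modulo $p$ gives $i=0$. Then $\tilde b^{\,p}$ is invariant under the involution, and hence so is $\tilde b$. The class is trivial. ∎

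**Corollary 2.** Write $\mathrm{RV}(F)=F^\times/(1+F^{\circ\circ})$, so that $Q(L/k)=\mathrm{RV}(L)/\mathrm{RV}(k)$.

Suppose $p>0$. The group $\mathrm{RV}(L)$ has no element of order $p$. The group $\mathrm{RV}(k)$ is $p$-divisible exactly when $\tilde k$ is perfect and $|k^\times|$ is $p$-divisible. In that case $Q(L/k)$ has no element of order $p$, for any $L$. Otherwise, take $a\in k^\times$ whose class in $\mathrm{RV}(k)$ is not a $p$-th power. Then $a^{1/p}$ has order $p$ in $Q(k(a^{1/p})/k)$.

For any $p$, nearest elements exist in every extension if $k$ is spherically complete. If it is not, $k$ has a proper immediate extension $L$ [Ka]. Since $Q(L/k)=1$, no element of $L\setminus k$ has a nearest element in $k$. Theorem A concludes the proof. ∎

**Corollary 3.** Suppose $p=0$ or $k$ is perfectoid. Then $k$ is perfect. For each finite Galois extension $k'/k$ and each $c>1$, there is $z\in k'$ with $\mathrm{Tr}(z)=1$ and $|z|\le c$. If $p=0$, take $z=1/[k':k]$. If $k$ is perfectoid, this follows from the density of $|k^\times|$ and the equality $\mathrm{Tr}(k'^{\circ\circ})=k^{\circ\circ}$, a standard form of almost purity for fields [GR, §6.6].

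We now use Tate's trace argument. Let $t\in L$ and $\eta>\rho(t)$. Take $\alpha$ as in Lemma 2.1, and let $k'$ be the Galois closure of $k(\alpha)$. Then
$$|t-\mathrm{Tr}(z\alpha)|=\Big|\sum_{g\in \mathrm{Gal}(k'/k)} g(z)\,(t-g\alpha)\Big|\le c\eta.$$
Letting $c\to1$ and $\eta\to\rho(t)$ proves B(3).

Conversely, let $k$ be nontrivially valued with $p>0$, and assume B(3) for all $L$. By Lemma 2.2, $\operatorname{dist}(a^{1/p},k)<|a^{1/p}|$ for each $a\in k^\times$. So $|k^\times|$ is $p$-divisible, hence not discrete.

In characteristic $p$ we have $\rho(a^{1/p})=0$, so $k$ is perfect. In characteristic $0$, for $|a|\le1$,
$$\rho(a^{1/p})\le|p|^{1/(p-1)}<|p|^{1/p}.$$
So some $b\in k$ satisfies $|a^{1/p}-b|\le|p|^{1/p}$, which gives $|b|\le 1$ and $|a-b^p|\le|p|$. In both cases Frobenius is surjective on $k^\circ/p$, where $k^\circ$ is the valuation ring. Thus $k$ is perfectoid. ∎

## 9. Nash polydiscs over henselian fields of any rank

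Let $K$ be a henselian valued field of any rank, and $U$ a $K$-definable subset of a $K$-variety. For a finite extension $F/K$, let $F\langle U\rangle$ be the algebra of Nash functions defined in [DL]. This section, and no other, relies on the following results of [DL, §§4–6].

- **(N1)** $F\langle U\rangle=F\otimes_KK\langle U\rangle$.
- **(N2)** Suppose $f\in F\langle U\rangle^n$ induces a Nash isomorphism onto the open polydisc of polyradius $r$. Then each $g\in F\langle U\rangle$ has a Taylor expansion $\sum a_If^I$, and $\|g\|:=\sup_U|g|=\max|a_I|r^I$. For $s<r$, also $\sup_{|f|\le s}|g|=\max|a_I|s^I$.
- **(N3)** In that situation the graded reduction of $F\langle U\rangle$ is local. An $n$-tuple induces a Nash isomorphism onto an open polydisc if and only if its reductions generate the maximal ideal [DL, Theorem 6.1].

**Theorem C.** *Let $L/K$ be a finite extension satisfying A(4). If some $f\in L\langle U\rangle^n$ induces a Nash isomorphism from $U$ onto an open polydisc, then so does some tuple in $K\langle U\rangle^n$.*

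*Proof.* Use pairs of $K$-embeddings of $L$ into its normal closure, so that $\rho(t)$ is a maximum over a finite set. The first half of the proof of Lemma 2.2 applies to the minimal polynomial of $t$. Hence A(4) implies A(3) as before. Lemma 3.1 and Proposition 3.2 with $c=1$ use no limiting process, and hold for any ordered value group.

By (N1), choose a finite-dimensional $V\subset K\langle U\rangle$ with all $f_i\in V_L$. By (N2) and Lemma 3.1, the supremum norm on $V_L$ is split, and its extension along any $\sigma$ is again the supremum norm. It is therefore invariant, and has an orthogonal basis $(e_j)$ contained in $V$.

Let $o$ be the point where $f=0$, and put $t_j=e_j(o)\in L$. By (N2), $|e_j(z)-t_j|<\|e_j\|$ for every $z\in U$. The conjugates of $t_j$ are values of $e_j$ on $U$, so $\rho(t_j)<\|e_j\|$. Choose $a_j\in K$ with $|t_j-a_j|<\|e_j\|$, and put $g_j=e_j-a_j\in K\langle U\rangle$. Then $\|g_j\|\le\|e_j\|$.

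Write $f_i=\sum\mu_{ij}e_j$, where $|\mu_{ij}|\,\|e_j\|\le\|f_i\|$. Since $f_i(o)=0$, we have $f_i=\sum\mu_{ij}(e_j-t_j)$. Thus
$$\Big\|f_i-\sum_j\mu_{ij}g_j\Big\|<\|f_i\|.$$
This remains true after discarding the indices with $\|g_j\|<\|e_j\|$.

The remaining $g_j$ satisfy $|g_j(o)|<\|g_j\|$, so their reductions lie in the maximal ideal of the graded reduction of $L\langle U\rangle$. They generate it, because the reductions of the $f_i$ do. As in [Du] and [DL], the graded Nakayama lemma selects $n$ of them that generate it, and (N3) finishes the proof. ∎
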